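\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\dd}{\mathrm d}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\title[A short proof of the mixed curvature threshold]
{A short proof of the sharp threshold for mixed $Q$-curvature rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 53C21; Secondary 34B15, 53C24}
\keywords{Q-curvature, sigma-two curvature, Einstein metric, rigidity,
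nonuniqueness, topological shooting}
\begin{document}

\begin{abstract}
We give a short proof of Wu's theorem that $a=-4$ is the threshold
for Obata-type rigidity of $I_a=Q+a\sigma_2(A)$ in dimensions $n\ge4$.
The new part is the construction of non-Einstein metrics below the
threshold. We shoot from a pole of the sphere, with $a$ fixed, and
conclude from sign conditions and the connectedness of an interval.
No singular limit, linearization, or matching is needed.
The argument also replaces ``$a$ sufficiently close to $-4$'' by an
explicit range: whenever $-n^2/(n-1)<a<-4$, the round conformal class
on $\Sph^n$ contains a non-Einstein metric with positive scalar
curvature and constant $I_a$.
\end{abstract}
\maketitle

\section{Introduction}
By Obata's theorem~\cite{Obata71}, a metric of constant scalar
curvature in the conformal class of a closed Einstein manifold is
itself Einstein. V\'etois~\cite{Vetois} proved the counterpart for
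$Q$-curvature in positive Einstein classes, and Case~\cite{Case24}
raised the question of how much $\sigma_2$-curvature may be added
to $Q$ without losing this conclusion. Wu~\cite{Wu26} recently found
the threshold. Our purpose is to prove that result by a shorter route.

For a metric $g$ in dimension $n\ge4$, with scalar curvature $R_g$, put
\begin{equation}\label{intro:defs}
\begin{gathered}
 J\coloneqq\frac{R_g}{2(n-1)},\qquad
 A\coloneqq\frac{\Ric_g-Jg}{n-2},\qquad
 \sigma_2\coloneqq\frac12\bigl(J^2-|A|^2\bigr),\\
 Q\coloneqq-\Delta J-2|A|^2+\frac n2J^2,\qquad
 I_a(g)\coloneqq Q+a\sigma_2 .
\end{gathered}
\end{equation}
Here $\Delta=\tr_g\nabla^2$, and $J$ is the trace of the Schouten
tensor $A$. Wu's result has two halves.

\begin{maintheorem}[Rigidity]\label{main:rigidity}
Let $g_0$ be an Einstein metric of positive scalar curvature on a
closed connected manifold $M^n$, $n\ge4$, and let $a\ge-4$.
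If a smooth metric $g=u^2g_0$, $u>0$, has $R_g\ge0$ and constant
$I_a(g)=\Lambda$, then $g$ is Einstein, $R_g>0$, and
\[
 \Lambda=\frac{(n-1)a+n^2-4}{8n(n-1)^2}R_g^2 .
\]
Up to a constant factor, either $g=g_0$, or $(M,g_0)$ is a round
sphere and $g$ is the pullback of $g_0$ by a conformal diffeomorphism.
\end{maintheorem}

\begin{maintheorem}[Sharpness]\label{main:sharpness}
Let $n\ge4$ and $0<\eta<(n-2)^2/(n-1)$. The conformal class of the
unit round metric $g_{\Sph^n}$ contains a smooth non-Einstein metric
$g$ with $R_g>0$ and constant $I_{-4-\eta}(g)$, invariant under the
rotations about an axis and under the equatorial reflection.
If $\eta<\eta_n$, where
\[
 \eta_4\coloneqq\frac43,\qquad
 \eta_n\coloneqq\frac{n(n-4)}{n-1}\quad(n\ge5),
\]
then $g$ can be scaled so that
\begin{equation}\label{intro:normalization}
 I_{-4-\eta}(g)=I_{-4-\eta}(g_{\Sph^n}).
\end{equation}
\end{maintheorem}

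In~\cite{Wu26}, Theorem~\ref{main:sharpness} is proved for $\eta$
below an unspecified small constant. The explicit range comes out of
our proof at no extra cost. For $n\ge5$ the value of $\eta_n$ is the
largest possible; see the remark at the end of the paper.

\subsection{Earlier rigidity results}
Case~\cite{Case24} obtained Theorem~\ref{main:rigidity} for a bounded
interval of $a$, which Li--Wei~\cite{LiWei} enlarged. Wu reached the
half-line $a\ge-4$ by comparing $R_g$ with its minimum. We use the same
idea and claim no novelty for it. Our proof is a condensed form of
Wu's, in which one integration by parts replaces the pointwise Newton
and mixed-curvature identities.

\subsection{The nonuniqueness construction}
Gursky--Malchiodi~\cite{GM12} found non-Einstein solutions on $\Sph^4$
by shooting from the equator. Their method concerns $a<-16/3$; see
\cite[Section~1.3]{Wu26} for the conversion of parameters. For $n=4$,
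Theorem~\ref{main:sharpness} covers the adjacent interval $-16/3<a<-4$.

Most of the work in~\cite{Wu26} goes into sharpness. That proof also
starts at the equator, with a Schwarzschild neck of radius $\sqrt\eta$.
It computes the first variation of the neck in $\eta$, follows the
solution uniformly through the singular limit $\eta\to0$, and matches
it to a family of caps by a transversality argument for the linearized
equation. In return it describes the limiting shape of the examples,
which we do not attempt.

We fix $\eta$ and start at a pole. Write
$g=\dd r^2+f(r)^2g_{\Sph^{n-1}}$. The solution closes up by reflection
if $f'$ and $J'$ vanish at the same point. We use solutions along which
$J$ initially decreases, and ask which of two events comes first:
$J$ begins to increase, or $f$ becomes increasing and convex.
Each outcome is an open condition on the shooting parameter, and both
occur. At a parameter with neither outcome, $f'$ and $J'$ vanish
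together. The main estimate is the inequality~\eqref{neck:key}, read
off from a first integral. It bounds the curvature and gives $R_g>0$
at the same time.

\subsection{Related methods}
Shooting with two disjoint open sets is classical. See
Berestycki--Lions--Peletier~\cite{BLP81} for radial elliptic problems
and Peletier--Troy~\cite{PT01} for reversible fourth-order equations.
Our first integral is that of~\cite{GM12} for $n=4$ and of
\cite[Section~4]{Wu26} in general, rewritten in arclength.
The local solution at the pole is obtained from Wu's integral equation
in the variable $f^2$. We prove both facts below. Beyond textbook
material, the only result we quote is Obata's theorem, which is used
for the last sentence of Theorem~\ref{main:rigidity}.

\medskip
\paragraph{\textbf{Organization of the paper.}}
Theorem~\ref{main:rigidity} is proved in Section~\ref{sec:rigidity}.
Section~\ref{sec:radial} sets up the initial value problem at a pole,
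and Section~\ref{sec:neck} carries out the shooting argument for
Theorem~\ref{main:sharpness}.

\section{Rigidity from the Obata identity}\label{sec:rigidity}

\subsection{Notation and classical formulas}
Derivatives, norms, and integrals refer to $g$, and a superscript
$\circ$ denotes the trace-free part. Since
$\sigma_2=\frac{n-1}{2n}J^2-\frac12|A^\circ|^2$, the
definitions~\eqref{intro:defs} give
\begin{equation}\label{rig:scalar}
 I_a(g)=-\Delta J+\frac{n-4}2J^2+(a+4)\sigma_2
       =-\Delta J-\alpha|A^\circ|^2+\beta J^2,
\end{equation}
where
\[
 \alpha\coloneqq\frac{a+4}2,\qquad
 \beta\coloneqq\frac{n-4}2+\frac{n-1}n\alpha
      =\frac{(n-1)a+n^2-4}{2n}.
\]
In the setting of Theorem~\ref{main:rigidity}, let $J_0>0$ be the
Schouten trace of $g_0=u^{-2}g$. The conformal transformation law for
the Schouten tensor reads
\[
 \frac{J_0}n u^{-2}g=A+u^{-1}\nabla^2u-\frac12u^{-2}|\nabla u|^2g .
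\]
Its trace-free part and its trace are
\begin{equation}\label{rig:u}
 (\nabla^2u)^\circ=-uA^\circ,\qquad
 \Delta u+uJ=u^{-1}\Bigl(J_0+\frac n2|\nabla u|^2\Bigr)>0 .
\end{equation}
Pair the first equation with $A^\circ$ and integrate, using the Bianchi
identity $\operatorname{div}A^\circ=\frac{n-1}n\dd J$. The result is
Obata's identity
\begin{equation}\label{rig:obata}
 \int_Mu|A^\circ|^2=\frac{n-1}nX,\qquad
 X\coloneqq\int_M\langle\nabla J,\nabla u\rangle .
\end{equation}

\subsection{Comparison with the minimum}
\begin{proof}[Proof of Theorem~\ref{main:rigidity}]
The hypotheses give $\alpha,\beta\ge0$ and $j\coloneqq\min_MJ\ge0$.
At a minimum point of $J$, equation~\eqref{rig:scalar} shows that
$\Lambda\le\beta j^2$. Hence $\Lambda\le\beta jJ$ on $M$.
By~\eqref{rig:u},
\[
 X=-\int_M(J-j)\Delta u\le\int_MuJ(J-j).
\]
Combining these inequalities with~\eqref{rig:scalar}
and~\eqref{rig:obata}, we find
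\[
 0\ge\int_Mu(\Lambda-\beta jJ)
  =X-\frac{n-1}n\alpha X+\beta\int_MuJ(J-j)\ge\frac{n-2}2X .
\]
So $A^\circ=0$ by~\eqref{rig:obata}. Thus $g$ is Einstein, $J$ is
constant, and $\Lambda=\beta J^2$, which is the stated value.
Integrating the inequality in~\eqref{rig:u} gives $J>0$.
The last sentence of the theorem holds for every metric of constant
scalar curvature conformal to a closed connected Einstein manifold,
by Obata's theorem~\cite{Obata71}.
\end{proof}

\section{The radial equation in arclength}\label{sec:radial}

From now on $n\ge4$ and $a=-4-\eta$ are fixed. The assumption on $\eta$
in Theorem~\ref{main:sharpness} says exactly that
\begin{equation}\label{rad:parameters}
 \varepsilon\coloneqq(n-1)\eta>0,\qquad
 \gamma\coloneqq(n-2)^2-\varepsilon>0 .
\end{equation}

\subsection{Curvature variables and the first integral}
Let $g=\dd r^2+f(r)^2g_{\Sph^{n-1}}$ with $f>0$. Its radial and
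tangential sectional curvatures are
\[
 \kappa\coloneqq-\frac{f''}f,\qquad k\coloneqq\frac{1-f'^2}{f^2}.
\]
The Schouten tensor has the radial eigenvalue $\kappa-k/2$ and $n-1$
tangential eigenvalues $k/2$. Therefore
\begin{equation}\label{rad:curvatures}
 J=\kappa+\frac{n-2}2k,\qquad
 \sigma_2=(n-1)\Bigl(\frac{\kappa k}2+\frac{n-4}8k^2\Bigr).
\end{equation}
Set
\[
 h\coloneqq\frac{f'}f,\qquad p\coloneqq\frac{J'}f,\qquad
 D\coloneqq\kappa-k=J-\frac n2k .
\]
Thus $D$ vanishes exactly where $A^\circ$ does. Differentiating $k$
gives the first of the following identities, and the other two follow
from it:
\begin{equation}\label{rad:bianchi}
 k'=2hD,\qquad \kappa'=fp-(n-2)hD,\qquad (f^nD)'=f^{n+1}p .
\end{equation}
Finally, define
\begin{align}
 c&\coloneqq(n-2)\kappa+\frac\gamma2k=(n-2)J-\frac\varepsilon2k,
   \label{rad:c}\\
 Z&\coloneqq f'p+\frac12\kappa^2-\frac\gamma8k^2
   =f'p+\frac12J^2-\frac{n-2}2kJ+\frac\varepsilon8k^2 .\label{rad:Z}
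\end{align}

\begin{lemma}[First integral]\label{rad:integral}
For every smooth positive $f$,
\[
 Z'=h\,(fp'-cD),\qquad I_a(g)=-nZ-(fp'-cD).
\]
\end{lemma}
\begin{proof}
By~\eqref{rad:bianchi} and $f''=-\kappa f$,
\[
 Z'=-\kappa fp+f'p'+\kappa\bigl(fp-(n-2)hD\bigr)-\frac\gamma2khD
   =h\,(fp'-cD).
\]
Next, $\Delta J=J''+(n-1)hJ'=fp'+nf'p$, while~\eqref{rad:parameters}
and~\eqref{rad:curvatures} give
\begin{align*}
 \frac{n-4}2J^2-\eta\sigma_2
 &=\frac{n-4}2\kappa^2+\Bigl(\frac\gamma2-n+2\Bigr)\kappa k
   +\frac{(n-4)\gamma}8k^2\\
 &=cD-\frac n2\kappa^2+\frac{n\gamma}8k^2 .
\end{align*}
Insert these two expressions in~\eqref{rig:scalar}.
\end{proof}

Consequently $Z$ and $I_a(g)=-nZ$ are constant along every solution of
\begin{equation}\label{system}
 f''=-\kappa f,\qquad J'=fp,\qquad p'=\frac{cD}f .
\end{equation}
Here $k$, $\kappa=J-\frac{n-2}2k$, $D$, and $c$ are regarded as
functions of $(f,f',J)$. So~\eqref{system} is a smooth autonomous
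system for $(f,f',J,p)$ in the region $f>0$. We will use the following
continuation criterion.
\begin{itemize}
\item[(C)] A solution extends past a finite endpoint if, near that
endpoint, $k>0$ and the functions $k$, $J$, $1/f$ are bounded.
\end{itemize}
Indeed, in that case $|f'|<1$ and $p'$ is bounded, so the solution
stays in a compact subset of the region $f>0$.

\subsection{Solutions issuing from a pole}
\begin{lemma}[The shooting family]\label{rad:pole}
For each $\delta\in[0,\frac12]$, the system~\eqref{system} has a
solution on a maximal interval $(0,\omega_\delta)$ such that $f$
extends to an odd analytic function near $r=0$, and
\begin{equation}\label{rad:data}
 f'(0)=k(0)=\kappa(0)=1,\quad J(0)=\frac n2,\quad p(0)=-\delta,\quad
 Z\equiv\mu\coloneqq\frac12-\frac\gamma8-\delta .
\end{equation}
The set $\{(r,\delta):0\le r<\omega_\delta\}$ is open in
$[0,\infty)\times[0,\frac12]$, and $f,f',k,J,p$ are continuous on it.
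For $\delta=0$ the solution is $f=\sin r$ on $(0,\pi)$.
\end{lemma}
\begin{proof}
We solve $Z=\mu$ with $J=m(s)$, where $s=f^2$. Let $\mathcal B$ be the
set of holomorphic functions $m$ on the disc $|s|<s_0\le\frac14$ that
are real for real $s$ and satisfy $|m-\frac n2|\le1$. It is complete in
the supremum norm. For $m\in\mathcal B$, put
\[
 \widehat m(s)\coloneqq\int_0^1\tau^{n/2-1}m(\tau s)\,\dd\tau,
 \qquad\text{so that}\qquad
 |\widehat m|\le2,\quad s\widehat m_s=m-\frac n2\widehat m .
\]
Consider the equation
\begin{equation}\label{rad:fixed}
 m(s)=\frac n2+\int_0^s
 \frac{\mu-\frac12\bigl(m(\zeta)-\frac{n-2}2\widehat m(\zeta)\bigr)^2
       +\frac\gamma8\widehat m(\zeta)^2}
      {2\bigl(1-\zeta\widehat m(\zeta)\bigr)}\,\dd\zeta .
\end{equation}
The denominator has modulus at least $1$. Hence the integrand is
bounded and Lipschitz in $(m,\delta)\in\mathcal B\times[0,\frac12]$,
with constants independent of $s_0$. For small $s_0$ the right side is
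therefore a contraction of $\mathcal B$, uniformly in $\delta$, and its
fixed point $m$ depends continuously on $\delta$. For $\delta=0$ the
fixed point is $m\equiv n/2$, with $\widehat m\equiv1$.

Now solve the regular initial value problem
\[
 f'=\sqrt{1-f^2\,\widehat m(f^2)},\qquad f(0)=0,
\]
on a small interval independent of $\delta$. The solution is odd and
analytic, and equals $\sin r$ when $\delta=0$. By construction
$k=\widehat m(s)$ with $s=f^2$. The identity $k'=2hD$ then gives
$D=s\widehat m_s$, so $J=m(s)$ and $p=2f'm_s$. These functions are
continuous in $(r,\delta)$ up to $r=0$. Since
$f'p=2(1-s\widehat m)m_s$, the derivative of~\eqref{rad:fixed} is the
equation $Z=\mu$, and~\eqref{rad:data} follows. As $h>0$ for small
$r>0$, Lemma~\ref{rad:integral} shows that~\eqref{system} holds there.
The remaining assertions follow from continuous dependence
for~\eqref{system}, started at a small fixed $r>0$.
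\end{proof}

We record a consequence of the last identity in~\eqref{rad:bianchi}:
\begin{equation}\label{rad:sign}
 \text{if $p<0$ on $[0,r)$, then $f^nD$ is negative and decreasing
 on $(0,r]$.}
\end{equation}

\section{Shooting from the pole to the neck}\label{sec:neck}

We follow the solution of Lemma~\ref{rad:pole} for
$0<\delta\le\frac12$ and look for a point where $f'=p=0$.

\subsection{The expanding part}
\begin{lemma}[Leaving the pole]\label{neck:expanding}
There is $r_1\in(0,\omega_\delta)$ such that $f'>0$ and $\kappa>0$ on
$[0,r_1)$, $p<0$ on $[0,r_1]$, and one of the following holds:
\begin{enumerate}
\item[(i)] $\kappa(r_1)=0$ and $\kappa'(r_1)<0$;
\item[(ii)] $\kappa(r_1)>0$ and $f'(r_1)=0$.
\end{enumerate}
In case \textup{(ii)}, with $k_1\coloneqq k(r_1)$, we have
\begin{equation}\label{neck:top}
 0<k_1<1,\qquad \delta<\frac12,\qquad \mu<\frac\varepsilon8k_1^2 .
\end{equation}
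\end{lemma}
\begin{proof}
Let $(0,r_1)$ be the largest interval on which $f'>0$, $\kappa>0$, and
$p<0$. There $D<0$ by~\eqref{rad:sign}, so $k$ decreases strictly and
$0<\kappa<k<1$. It follows that $J>0$ and $c>0$, and hence that $p'<0$.
Thus $J'\le-\delta f$ with $f$ increasing, which forces $r_1<\infty$.
By~(C), the solution extends past $r_1$. Since $p(r_1)<-\delta$, either
$\kappa(r_1)=0$ or (ii) holds.

On $(0,r_1)$ the positive function $f'$ decreases and the positive
function $-p$ increases. Hence
\[
 -f'(r_1)\,(f^nD)(r_1)=\int_0^{r_1}f'(r_1)(-p)f^{n+1}\,\dd r
 \le-p(r_1)\int_0^{r_1}f'f^{n+1}\,\dd r .
\]
In other words, $-hD\le-fp/(n+2)$ at $r_1$. By~\eqref{rad:bianchi},
$\kappa'\le4fp/(n+2)<0$ at $r_1$, which completes~(i).

In case (ii) we have $0<\kappa(r_1)<k_1<1$, and~\eqref{rad:Z} gives
$\mu=\frac12\kappa(r_1)^2-\frac\gamma8k_1^2$. Therefore
\[
 -\frac\gamma8<\mu<\frac{4-\gamma}8k_1^2\le\frac\varepsilon8k_1^2,
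\]
where the last step uses $(n-2)^2\ge4$. By~\eqref{rad:data}, the first
inequality means that $\delta<\frac12$.
\end{proof}

\subsection{The contracting part}
\begin{lemma}[Positivity and a curvature bound]\label{neck:contracting}
In case \textup{(ii)} there is $T\in(r_1,\omega_\delta)$ such that
$f'<0$ and $p<0$ on $(r_1,T)$, and $f'(T)p(T)=0$. On $[0,T]$,
\begin{equation}\label{neck:bounds}
 J>0,\qquad 0<k<K\coloneqq1+\frac{2n(n-2)}\varepsilon .
\end{equation}
\end{lemma}
\begin{proof}
On $[0,r_1]$ the bounds hold because $0<\kappa\le k\le1$.
Let $(r_1,T)$ be the largest interval on which $f'<0$ and $p<0$.
It is nonempty, since $f''(r_1)<0$. On this interval $J<n/2$ and $D<0$,
and so $k'=2hD>0$. As $f'p\ge0$, the second expression
in~\eqref{rad:Z} and~\eqref{neck:top} give
\begin{equation}\label{neck:key}
 \frac{n-2}2kJ\ge\frac\varepsilon8k^2-\mu
 >\frac\varepsilon8(k^2-k_1^2)\ge\frac\varepsilon8k(k-k_1).
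\end{equation}
Thus $0\le\varepsilon(k-k_1)<4(n-2)J<2n(n-2)$, which
proves~\eqref{neck:bounds} on $(r_1,T)$. In particular $D$ is bounded.
By~\eqref{rad:sign}, $f^n|D|$ is positive and increasing, so $1/f$ is
bounded on $(r_1,T)$ as well.

Suppose that $T=\infty$. The monotone functions $f,k,J$ then have
finite limits, with $f_\infty>0$ and $k_\infty>0$. So $f''=-\kappa f$
has a limit, which is zero because $|f'|<1$. Hence $\kappa\to0$ and
$p'\to-\gamma k_\infty^2/(2f_\infty)<0$. This gives $J'=fp\to-\infty$,
contrary to $J>0$.

Therefore $T$ is finite, and the solution extends past $T$ by~(C).
Maximality gives $f'(T)p(T)=0$. The derivation of~\eqref{neck:key}
applies at $T$ too, so~\eqref{neck:bounds} holds there.
\end{proof}

\subsection{Choosing the parameter}
\begin{lemma}[Topological shooting]\label{neck:shooting}
For some $\delta\in(0,\frac12)$, case \textup{(ii)} holds and
$f'(T)=p(T)=0$.
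\end{lemma}
\begin{proof}
Put $w\coloneqq\min\{f',-\kappa\}$. Both $w$ and $p$ are negative at
$r=0$. We sort the parameters by which of the two becomes positive
first:
\begin{align*}
 \cU&\coloneqq\{\delta\in(0,\tfrac12]:
   \text{for some $r$, $p<0$ on $[0,r]$ and $w(r)>0$}\},\\
 \cV&\coloneqq\{\delta\in(0,\tfrac12]:
   \text{for some $r$, $w<0$ on $[0,r]$ and $p(r)>0$}\}.
\end{align*}
These sets are disjoint, and they are open in $(0,\frac12]$ by
Lemma~\ref{rad:pole}.

\emph{Step 1: in case \textup{(i)}, and in case \textup{(ii)} with
$p(T)<0$, we have $\delta\in\cU$.}
Let $r_0=r_1$ in the first situation and $r_0=T$ in the second.
In both, $p<0$ on $[0,r_0]$ and
\[
 f'(r_0)\ge0,\qquad \kappa(r_0)\le0,\qquad \kappa'(r_0)<0 .
\]
For $r_0=T$ this holds because $f'$ reaches zero from below, so that
$f''(T)\ge0$, and $\kappa'(T)=f(T)p(T)$ by~\eqref{rad:bianchi}.
Just after $r_0$ we thus have $\kappa<0$, hence $f''>0$ and $f'>0$,
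while $p$ is still negative.

\emph{Step 2: in case \textup{(ii)} with $f'(T)<0$, we have
$\delta\in\cV$.}
Here $w<0$ on $[0,T]$, since $\kappa>0$ on $[0,r_1]$ and $f'<0$ on
$(r_1,T]$. At $T$ the function $p$ reaches zero from below, so
$cD/f=p'\ge0$. Also $h<0$ and $D<0$ at $T$. By~\eqref{rad:bianchi}
and~\eqref{rad:c},
\[
 c(T)\le0,\qquad c'(T)=-\varepsilon h(T)D(T)<0 .
\]
Just after $T$ we thus have $c<0$, hence $p'>0$ and $p>0$, while $w$ is
still negative.

\emph{Step 3: both sets are nonempty.}
For $\delta=\frac12$, case (ii) is excluded by~\eqref{neck:top}.
So $\frac12\in\cU$.

The constant $K$ in~\eqref{neck:bounds} does not depend on $\delta$.
Fix $r_*\in(\pi/2,\pi)$ with $\sin^2r_*<1/K$. For small $\delta>0$ the
solution is close to the round one on $[0,r_*]$, so
\[
 \kappa>0\ \text{ on }[0,r_*],\qquad f'(r_*)<0,\qquad f(r_*)^2<1/K .
\]
Then $r_1<r_*$, case (ii) holds, and $f'<0$ on $(r_1,r_*]$ by
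concavity. If $f'(T)=0$, it would follow that $T>r_*$ and
$k(T)=f(T)^{-2}>f(r_*)^{-2}>K$, contrary to~\eqref{neck:bounds}.
Hence $f'(T)<0$ and $\delta\in\cV$.

Since $(0,\frac12]$ is connected, some $\delta$ lies in neither set.
By Steps 1 and 2, it has the required property.
\end{proof}

\begin{proof}[Completion of Theorem~\ref{main:sharpness}]
Take $\delta$ from Lemma~\ref{neck:shooting}. The system~\eqref{system}
is invariant under $r\mapsto2T-r$, $(f,f',J,p)\mapsto(f,-f',J,-p)$, and
this symmetry fixes the data at $T$. By uniqueness, the solution exists
on $(0,2T)$ and $f(2T-r)=f(r)$. The metric
$g=\dd r^2+f^2g_{\Sph^{n-1}}$ has constant $I_a(g)=-n\mu$. It has $J>0$
on $[0,2T]$ by~\eqref{neck:bounds}, and it is not Einstein because
$D(T)<0$.

To place $g$ in the round conformal class, set
$\rho(r)\coloneqq\exp\int_T^r\dd t/f(t)$. Near $r=0$ the function
$1/f-1/r$ is odd and analytic, so $\rho$ extends to an odd analytic
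function with $\rho'(0)>0$. Hence $f/\rho$ is a positive analytic
function of $\rho^2$ near $\rho=0$. Moreover $\rho(2T-r)=1/\rho(r)$, so
$\rho$ maps $(0,2T)$ diffeomorphically onto $(0,\infty)$. Therefore
\[
 g=(f/\rho)^2\bigl(\dd\rho^2+\rho^2g_{\Sph^{n-1}}\bigr)
\]
is a smooth radial metric on $\R^n$, conformal to the Euclidean metric
and invariant under inversion in the unit sphere. The invariance makes
it smooth at infinity as well. By stereographic projection, $g$ is a
smooth metric conformal to $g_{\Sph^n}$, with the stated symmetries.

Finally let $\eta<\eta_n$. Since $I_a(\lambda g)=\lambda^{-2}I_a(g)$ for
constants $\lambda>0$, the normalization~\eqref{intro:normalization}
can be achieved once $I_a(g)$ is known to have the same sign as
\[
 I_a(g_{\Sph^n})=\frac n8(\gamma-4)
 =\frac n8\bigl(n(n-4)-(n-1)\eta\bigr).
\]
For $n\ge5$ this number is positive, and so is
$I_a(g)=I_a(g_{\Sph^n})+n\delta$. For $n=4$ it is negative. In that
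dimension $I_a(g)=-\Delta J-\eta\sigma_2$, and
$f^3\sigma_2=-\frac32(1-f'^2)f''$ by~\eqref{rad:curvatures}.
As $f'$ runs from $1$ to $-1$,
\[
 \int_{\Sph^4}I_a(g)
 =\frac32\eta\,|\Sph^3|\int_0^{2T}(1-f'^2)f''\,\dd r
 =-2\eta\,|\Sph^3|,
\]
so $I_a(g)$ is negative too.
\end{proof}

\begin{remark}[Optimality of $\eta_n$ for $n\ge5$]
At $\eta=n(n-4)/(n-1)$ we have $\beta=0$ and $\alpha<0$
in~\eqref{rig:scalar}, and the round value of $I_a$ is zero.
If a metric on $\Sph^n$ satisfies~\eqref{intro:normalization},
integrating~\eqref{rig:scalar} gives $A^\circ=0$. So no non-Einstein
metric satisfies~\eqref{intro:normalization} at $\eta=\eta_n$.
\end{remark}

\end{document}
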